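\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}
\swapnumbers

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\al}{{\alpha}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\sig}{{\sigma}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Log-concavity and generic points on the staircase]{Log-concavity for inhomogeneous Markov chains and generic points on the staircase in all irrational directions}
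\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the generic points of the linear flow on the infinite staircase, in every irrational direction and for every locally finite measure. This was previously known for directions of bounded type. In particular, if the relative frequencies of the values of the local discrepancy of $(n\al)$ in $[0,\frac12)$ converge, then the limit is exponential. This answers a question of Dolgopyat and Sarig. We give an explicit necessary and sufficient condition for these values to be equidistributed, and show that it holds for almost every $\al$. The proofs rest on a log-concavity inequality for additive functionals of inhomogeneous Markov chains, which allows arbitrarily large summands and holds on the whole range of the sum.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Let $\al\in(0,1)$ be irrational, and let $\varphi=1_{[0,1/2)}-1_{[1/2,1)}$ on $\bbT=\bbR/\bbZ$. This paper concerns the frequencies with which the sums
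$$S_n(x)=\sum_{r=0}^{n-1}\varphi(x+r\al)$$
take their different values. Note that $D_n(\al)=S_n(0)/2$ is the local discrepancy of the sequence $(r\al)$ in $[0,\frac12)$. The sums are the heights along the orbits of
$$T:\bbT\times\bbZ\to\bbT\times\bbZ,\qquad T(x,\xi)=(x+\al,\xi+\varphi(x)).$$
The linear flow on the infinite staircase, a $\bbZ$-cover of a punctured torus, is the constant suspension of $T$ \cite{HHW}. So ergodic sums of $T$ are ergodic integrals on that surface. For $z\in\bbT\times\bbZ$ set
$$\cO_{N,z}=\sum_{n=0}^{N-1}\delta_{T^nz},\qquad L_{N,z}(\xi)=\cO_{N,z}(\bbT\times\{\xi\}).$$

\begin{definition}
A point $z$ is \emph{generic} for a nonzero Radon measure $\nu$ if $\cO_{N,z}/c_N\to\nu$ va\-gue\-ly for some $c_N>0$. Equivalently, $\cO_{N,z}(g_1)/\cO_{N,z}(g_2)\to\nu(g_1)/\nu(g_2)$ for all compactly supported continuous $g_1,g_2$ with $\nu(g_2)\ne0$.
\end{definition}

The invariant measures were found by Conze and Keane, by Nakada, and by Aaronson, Nakada, Sarig and Solomyak. Let $Q(x,\xi)=(x,\xi+1)$.

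\begin{theorem}[\cite{CK,Nak,ANSS}; see {\cite[\S1.3]{DS2}}]\label{ThANSS}
For every irrational $\al$ and every $t\in\bbR$ there is a unique ergodic $T$-invariant measure $\nu_t$ with $\nu_t(\bbT\times\{0\})=1$ and $\nu_t\circ Q=e^t\nu_t$. The measure $\nu_0$ is the Haar measure. Every ergodic invariant Radon measure is a multiple of some $\nu_t$.
\end{theorem}

By the ratio ergodic theorem $\nu_t$-almost every point is generic for $\nu_t$. This says nothing about a given point, such as $(0,0)$. To treat individual orbits one renormalizes the flow and applies a local limit theorem. For self-similar flows this leads to a homogeneous problem, see \cite{AK,ADDS} for quadratic $\al$ and \cite{BFRT,ACRT} for other covers. Generic points of horocycle flows on abelian covers were found in \cite{SS}.

In other directions renormalization produces an inhomogeneous Markov chain, with one step for each partial quotient of $\al$ \cite{BU,ABN}. For bounded functionals of uniformly elliptic chains, local limit theorems were proved by Dolgopyat and Sarig \cite{DS1}, and expansions of all orders by Dolgopyat and Hafouta \cite{DH}. One aim stated in \cite{DH} is to understand ergodic integrals on translation surfaces beyond the pseudo-Anosov case.

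Recently Dolgopyat and Sarig \cite{DS2} used the theory of \cite{DS1} to describe the generic points on the staircase when $\al$ has bounded type. For such $\al$ they characterized when the values of $D_n(\al)$ are equidistributed in $\frac12\bbZ$. They also showed that if the relative frequencies of these values converge to a positive profile, then the profile is exponential. They asked whether other profiles occur for other irrationals, and if so which ones \cite[Open Problem in \S1.2.2]{DS2}.

Numbers of bounded type have measure zero, and the restriction is essential for this approach. A large partial quotient gives a large summand, so Gaussian approximation can fail. The answer changes as well. Below, $\al=[0;a_1,a_2,\dots]$ has convergents $p_k/q_k$, with $q_0=1$.

\begin{example}\label{Eg}
For $\al$ of bounded type, equidistribution forces the mean of $S_n(0)$ over $n<q_k$ to be $o(k)$. Now let $a_{l+1}=2^l$ for $l\ge0$. Then this mean has order $2^k$, which is the order of the whole range of the sums. Nevertheless the values of $D_n(\al)$ are equidistributed. These claims follow from Theorems \ref{ThCrit} and \ref{ThTyp} and Lemma \ref{LemMean}(iv).
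\end{example}

\subsection{Our results}
We impose no condition on $\al$. Theorem \ref{ThRatio} describes all limits of normalized occupation measures, along arbitrary times and starting points. Each limit is a multiple of a single $\nu_t$, and $t$ is the limit of an explicit saddle point. Theorem \ref{ThGen} deduces the classification of generic points and answers the question from \cite{DS2}: only exponential profiles occur. Theorem \ref{ThCrit} is a necessary and sufficient condition for equidistribution in terms of the partial quotients. By Theorem \ref{ThTyp}, the values of $D_n(\al)$ are equidistributed for almost every $\al$.

In place of a Gaussian approximation we prove that the law of the Markov sum is log-concave up to bounded factors and bounded shifts (Theorem \ref{ThMC}). On the other hand, by Theorem \ref{ThANSS} the profile of an invariant measure is log-convex. Together these facts force exponential profiles.

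Theorem \ref{ThMC} is proved by exchanging the tails of two paths, an idea due to Karlin and McGregor \cite{KM}. Log-concavity as a route to local limit theorems goes back at least to Bender \cite{Ben}. The splitting of $S_n$ into almost independent contributions of the partial quotients is familiar from \cite{Beck,BU}. There is also an exact precedent. For certain rational $\al$, the numbers of visits during half a period are the absolute values of the coefficients of the Alexander polynomial of a two-bridge knot. These are unimodal \cite{Har} and log-concave \cite{Ban}. We do not use these two results.

\section{Main results}
\subsection{Conditions on the chain and log-concavity}
We write $I^R$ for the closed $R$-neighborhood of a set $I\subset\bbR$, with $\emptyset^R=\emptyset$.

\begin{definition}
Let $\Gamma\ge2$. A finite measure $\mu$ on $\bbR$ is \emph{$\Gamma$-log-concave} if for all $y_1\le y\le y_2$, with $y'=y_1+y_2-y$,
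$$\mu([y_1,y_1+1])\,\mu([y_2,y_2+1])\le\Gamma\,\mu([y-\Gamma,y+\Gamma])\,\mu([y'-\Gamma,y'+\Gamma]).$$
\end{definition}

Let $X_0,\dots,X_n$ be a Markov chain, $Y_l=f_l(X_l,X_{l+1})$ and $W_l=Y_0+\dots+Y_{l-1}$. Assume that there are $K,R\ge1$ and $H_l\ge1$ such that the following holds for all $l$ and all states $x,x'$.

\smallskip
(A) $|Y_l|\le H_l$, and $K^{-1}\le H_l\,\bbP(|Y_l-u|\le R\mid X_l=x)\le K$ whenever $|u|\le H_l$.

\smallskip
(B) $\bbP(W_n-W_l\in I\mid X_l=x)\le K\,\bbP(W_n-W_l\in I^R\mid X_l=x')$ for every interval $I$.

\smallskip\noindent
The chains and functionals of \cite{DH} satisfy these conditions. Indeed, if $|Y_l|\le H$ then (A) holds with $H_l=H$, $R=2H$ and $K\ge H$, while (B) follows from the two-sided bound on the transition densities. In general the numbers $H_l$ may be arbitrarily large.

\begin{theorem}\label{ThMC}
Under (A) and (B), the law of $W_n$ is $\Gamma$-log-concave, where $\Gamma$ depends only on $K$ and $R$.
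\end{theorem}

\begin{theorem}\label{ThLC}
There is an absolute constant $\Gamma$ such that $L_{N,z}$, viewed as a measure on $\bbZ$, is $\Gamma$-log-concave for all irrational $\al$, all $z$ and all $N$.
\end{theorem}

\subsection{The ratio limit theorem and generic points}
For $N\ge2$ the function
$$\Phi_{N,z}(s)=\ln\sum_{\xi}L_{N,z}(\xi)e^{-s\xi}$$
is strictly convex. Let $t_N(z)$ be the point where it attains its minimum. We set $t_N(z)=+\infty$ if it is decreasing and $t_N(z)=-\infty$ if it is increasing.

\begin{theorem}\label{ThRatio}
Fix an irrational $\al$. Let $N_r\to\infty$ and let $z_r$ be arbitrary. Write $\cO_r$, $L_r$, $\Phi_r$, $t_r$ for the objects associated with $(N_r,z_r)$.

(i) If $t_r\to t\in\bbR$, then $\cO_r/L_r(0)\to\nu_t$ vaguely. Moreover, for large $r$,
$$C^{-1}\frac{e^{\Phi_r(t_r)}}{\sqrt{\Phi_r''(t_r)}}\le L_r(0)\le C\,\frac{e^{\Phi_r(t_r)}}{\sqrt{\Phi_r''(t_r)}},$$
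where $C$ depends only on $t$.

(ii) Conversely, suppose that $\cO_r/c_r$ converges vaguely to a nonzero Radon measure $\nu$ for some $c_r>0$. Then $t_r$ converges to some $t\in\bbR$, and $\nu$ is a multiple of $\nu_t$.
\end{theorem}

\begin{theorem}\label{ThGen}
For every irrational $\al$ and every $z$ the following are equivalent:

(a) $z$ is generic for some nonzero Radon measure;

(b) $L_{N,z}(\xi)/L_{N,z}(0)$ has a finite limit for every $\xi\in\bbZ$;

(c) $t_N(z)$ has a finite limit as $N\to\infty$;

(d) $t_{q_k}(z)$ has a finite limit as $k\to\infty$.

\noindent
If they hold and $t$ is the limit in (c), then $z$ is generic for $\nu_t$ and the limit in (b) is $e^{t\xi}$.
\end{theorem}

For $z=(0,0)$, the last assertion answers the question from \cite{DS2}. It also shows that the values of $D_n(\al)$ are equidistributed, meaning that all limits in (b) equal $1$, iff $(0,0)$ is generic for $\nu_0$.

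\subsection{Equidistribution}
\begin{theorem}\label{ThCrit}
Let $\al$ be irrational and $x\in\bbT$. Then $(x,0)$ is generic for $\nu_0$ iff for every $\ve>0$ and all sufficiently large $k$,
\begin{equation}\label{Crit}
\Big|\frac1{q_k}\sum_{n=0}^{q_k-1}S_n(x)\Big|\le\frac1{4\ve}\sum_{l<k,\ q_l\text{ odd}}\ln\cosh(\ve a_{l+1}).
\end{equation}
\end{theorem}

For bounded type the condition says that the left side is $o(k)$. At $x=0$, the corresponding criterion in \cite[Theorem 1.2]{DS2} is expressed through the even continued fraction of $2\al-1$. For typical $\al$ the condition takes a different form. Set
$$h_l=a_{l+1}/2\ \text{ if $q_l$ is odd},\qquad h_l=0\ \text{ if $q_l$ is even}.$$

\begin{theorem}\label{ThTyp}
(i) The values of $D_n(\al)$ are equidistributed in $\frac12\bbZ$ whenever
\begin{equation}\label{Both}
\frac1k\sum_{l<k,\ l\text{ even}}h_l\to\infty\quad\text{and}\quad\frac1k\sum_{l<k,\ l\text{ odd}}h_l\to\infty.
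\end{equation}
This holds for almost every $\al$, and for $\al=e-2$.

(ii) For almost every $\al$ and for every $x$, the point $(x,0)$ is generic for $\nu_0$ iff
$$\frac{\max_{n<N}S_n(x)}{\ln N}\to+\infty\quad\text{and}\quad\frac{\min_{n<N}S_n(x)}{\ln N}\to-\infty.$$
\end{theorem}

\subsection{A discussion about the conditions and open problems}
Condition (A) cannot be dropped, since one large two-valued summand destroys log-concavity. The windows in Theorem \ref{ThMC} are needed too, because the sum may concentrate on a sublattice. These are the resonances studied in \cite{DH}. On the staircase we remove the windows in the limit by means of Theorem \ref{ThANSS}.

Our results give exact asymptotics for ratios of ergodic sums, but they determine the size of $L_r(0)$ only up to a bounded factor. We obtain no higher order terms, and we treat no surface other than the staircase. On other $\bbZ$-covers the summand produced by a long cusp excursion need not satisfy (A). For $\bbZ^d$-covers with $d\ge2$ a new idea is required, since our proof uses that two paths on the line must cross in order to exchange their positions.

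\section{Auxiliary results}
The letters $C,c$ denote positive constants which may change from line to line. They are absolute unless stated otherwise, and so are the constants in $O(\cdot)$.

Two random variables are \emph{$E$-close} if they can be coupled so that they differ by at most $E$ almost surely. For finite measures on $\bbR$ we write $\mu\approx\mu'$ if $\mu(I)\le C\mu'(I^C)$ and $\mu'(I)\le C\mu(I^C)$ for all intervals $I$. This relation survives convolution with a common measure. It also preserves log-concavity, with a larger $\Gamma$, as one sees by covering $[y_1,y_1+1]^C$ and $[y_2,y_2+1]^C$ by unit intervals.

\subsection{Log-concave sequences}
We may take $\Gamma$ to be an integer. A $\Gamma$-log-concave measure $p$ on $\bbZ$ satisfies
\begin{equation}\label{LC}
p(\xi_1)p(\xi_2)\le\Gamma\,\bar p(\xi)\,\bar p(\xi_1+\xi_2-\xi)\quad(\xi_1\le\xi\le\xi_2),\qquad\bar p(\xi)=\sum_{|e|\le\Gamma}p(\xi+e).
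\end{equation}
This property is invariant under translation and reflection. If $|s|\le M$, then $p(\xi)e^{-s\xi}$ satisfies it with a larger $\Gamma$, depending only on $M$ and the original one.

\begin{lemma}\label{LemSeq}
Let $p\ge0$ satisfy \eqref{LC}. The constants below depend only on $\Gamma$.

(i) Let $R>\Gamma$ be an integer, $p(0)>0$ and $2\Gamma(2\Gamma+1)\bar p(R)\le p(0)$. Then
$$p(\xi)\le2^{1-\xi/(2R)}\max_{-\Gamma\le\xi'<R}p(\xi')\quad\text{for all }\xi\ge-\Gamma.$$

(ii) If $p$ is the law of $X$ and $P=\max p$, then $c\le P\sqrt{1+\Var X}\le C$ and $\bbE e^{cP|X-\bbE X|}\le C$.

(iii) If in addition $\bbE X=0$ and $P\le1/4$, then $\bar p(0)\ge cP$.
\end{lemma}

\begin{proof}
(i) For $\xi\ge R$, apply \eqref{LC} to the points $0\le R\le\xi$. This gives $p(\xi)\le\frac12\max_{|e|\le\Gamma}p(\xi-R+e)$, and the claim follows by induction on $\xi$.

(ii) Translate so that $p(0)=P$. Since $\sum\bar p=2\Gamma+1$, some $R\le C/P$ satisfies the hypothesis of (i). The same is true after reflection, so $p(\xi)\le2Pe^{-cP|\xi|}$. This gives the exponential moment and $\Var X\le C/P^2$. The lower bound on $P$ follows from Chebyshev's inequality.

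(iii) We have $\bbP(|X|\le1/(8P))\le1/2$, so the positive and negative parts of $X$ both have mean at least $1/(32P)$. By (ii), for a large constant $A$ the values $|X|>A/P$ contribute at most half of this. Hence there are $\xi_1<0<\xi_2$ with $p(\xi_i)\ge cP$. Now apply \eqref{LC} with $\xi=0$, and use $\bar p\le(2\Gamma+1)P$.
\end{proof}

\subsection{Mean heights}
Let $\|\cdot\|$ be the distance to $\bbZ$, and let $\eta_k=q_k\al-p_k$. Recall \cite{Kh} that $\eta_k$ has sign $(-1)^k$, that $q_{k+2}\ge2q_k$, and that
$$\frac1{2q_{k+1}}\le|\eta_k|\le\frac1{q_{k+1}},\qquad a_{k+1}\le\frac1{q_k|\eta_k|}\le a_{k+1}+2.$$
The points $r\al$, $0\le r<q_k$, are $1/(2q_k)$-separated in $\bbT$, and $|r\al-rp_k/q_k|\le|\eta_k|$. The Denjoy--Koksma inequality \cite{Her} states that, for $f$ of zero mean, $|\sum_{r<q_k}f(x+r\al)|$ is at most the variation of $f$. In particular $|S_{q_k}|\le4$. Set
$$F_k=-\frac1{q_k}\sum_{n<q_k}S_n,\qquad F_{i,j}=F_j-F_i,\qquad\Theta_k(x)=(-1)^k\,2h_k\Big(\|q_kx\|-\frac14\Big),$$
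$$\Delta_k(x,u)=(-1)^k\,2h_k\big(\|q_kx+u\eta_k\|-\|q_kx\|\big)\qquad(u\in\bbR).$$
Then $F_0=0$, the functions $F_k$ and $\Theta_k$ have zero mean, and $F_k$ has variation at most $2q_k$. For integer $n$ we have $\Delta_k(x,n)=\Theta_k(x+n\al)-\Theta_k(x)$.

\begin{lemma}\label{LemMean}
(i) $|F_k(x)-F_k(x')|\le C(1+q_k\|x-x'\|)$.

(ii) $|F_{l,j}(x+n\al)-F_{l,j}(x)|\le8$ for $l\le j$ and $0\le n\le q_l$.

(iii) $S_n(x)=F_k(x+n\al)-F_k(x)+\Delta_k(x,n)+O(1)$ for $0\le n\le q_{k+1}$.

(iv) $F_{k,k+1}=\Theta_k+O(1)$.
\end{lemma}

\begin{proof}
By separation, at most $C(1+q_k\|x-x'\|)$ of the indices $r<q_k$ have $\varphi(x+r\al)\ne\varphi(x'+r\al)$. This proves (i).

Average the identity $S_r(x)+S_n(x+r\al)=S_n(x)+S_r(x+n\al)$ over $r<q_k$. We get
\begin{equation}\label{Exact}
S_n(x)=F_k(x+n\al)-F_k(x)+\frac1{q_k}\sum_{r<n}S_{q_k}(x+r\al).
\end{equation}
The last term is at most $4n/q_k$ in absolute value. Taking $k=l$ and $k=j$ gives (ii).

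For (iii), write $p,q,\eta$ for $p_k,q_k,\eta_k$, and let $\chi\in\{0,1\}$ be the parity of $q$. We have $\varphi(y)=2(\{y-\frac12\}-\{y\})$ and $\sum_{i<q}\{y+i/q\}=\{qy\}+\frac{q-1}2$. Therefore $\sum_{i<q}\varphi(y+ip/q)=\chi\varphi(qy)$. It follows that $S_q(y)=\chi\varphi(qy)$, unless $qy$ is within $q|\eta|$ of $\frac12\bbZ$. For $y=x+r\al$ we have $qy=qx+r\eta$ modulo $1$. Since $n|\eta|\le1$, only $O(q)$ indices $r<n$ are exceptional. So the last term of \eqref{Exact} equals
$$\frac\chi q\sum_{r<n}\varphi(qx+r\eta)+O(1)=\frac\chi{q\eta}\big(\|qx+n\eta\|-\|qx\|\big)+O(1),$$
because $\varphi$ is the derivative of $\|\cdot\|$. Finally, $\chi/(q\eta)=(-1)^k2h_k+O(1)$.

For (iv), average (iii) over $n<q_{k+1}$. The function $F_k+\Theta_k$ has zero mean and variation $O(q_{k+1})$, so its average is $O(1)$ by the Denjoy--Koksma inequality. This leaves $-F_{k+1}=-F_k-\Theta_k+O(1)$.
\end{proof}

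\subsection{Cutting and variance estimates}
Let $U,U'$ be independent and uniform on $\bbT$.

\begin{lemma}\label{LemCut}
Let $i\le l\le j$.

(i) If $r$ is uniform on $\{0,\dots,q_l-1\}$, then $F_{i,l}(x+r\al)$ is $C$-close to $F_{i,l}(U)$, for every $x$.

(ii) $F_{i,j}(U)$ is $C$-close to $F_{i,l}(U')+F_{l,j}(U)$.

(iii) $F_{l,l+1}(U)$ is $C$-close to a uniform variable on $[-h_l/2,h_l/2]$.
\end{lemma}

\begin{proof}
Let $w$ be uniform on $[0,1]$ and independent of $r$. The point $x+(rp_l+w)/q_l$ is uniform on $\bbT$ and lies within $2/q_l$ of $x+r\al$. So (i) follows from Lemma \ref{LemMean}(i).

Now take $x=U$, independent of $(r,w)$. Then $U'=U+(rp_l+w)/q_l$ is uniform and independent of $U$, and $U+r\al$ is uniform. By Lemma \ref{LemMean}(i) and (ii), $F_{i,j}(U+r\al)=F_{i,l}(U')+F_{l,j}(U)+O(1)$. This proves (ii). Part (iii) follows from Lemma \ref{LemMean}(iv).
\end{proof}

\begin{lemma}\label{LemVar}
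With $\sig_{i,j}^2=\sum_{i\le l<j}h_l^2$, we have $c\,\sig_{i,j}-C\le\|F_{i,j}\|_{L^2}\le C(1+\sig_{i,j})$.
\end{lemma}

\begin{proof}
Let $v_{i,j}=\sum_{i\le l<j}(1+h_l)^2$. One of any two consecutive $q_l$ is odd, so $v_{i,j}\le C(1+\sig_{i,j}^2)$. Choose $C_0$ with $|F_{l,l+1}|\le C_0(1+h_l)$. Let $\gamma(v)$ be the least number, not smaller than $C_0$, such that $\|F_{i,j}\|_{L^2}\le\gamma(v)\sqrt{v_{i,j}}$ whenever $v_{i,j}\le v$. Then $\gamma(1)=C_0$. If $v<v_{i,j}\le2v$, choose $l\in[i,j)$ with $v_{i,l}\le v$ and $v_{l+1,j}\le v$. Applying Lemma \ref{LemCut}(ii) at $l$ and $l+1$ replaces $F_{i,j}$ by a sum of three independent centered variables. Hence $\|F_{i,j}\|_{L^2}\le\gamma(v)\sqrt{v_{i,j}}+C$. So $\gamma(2v)\le\gamma(v)+Cv^{-1/2}$, and $\gamma$ is bounded.

For the lower bound, let $l\in[i,j)$ be such that $q_l$ is odd and $q_l<q_{l+1}$. The second condition can fail only for $l=0$ and $a_1=1$, and then $h_0=1/2$. By \eqref{Exact} with $n=1$, the Fourier coefficients satisfy
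$$\hat F_j(q_l)\,(e^{2\pi\sqrt{-1}\,\eta_l}-1)=\hat\varphi(q_l)+O(1/q_j),\qquad|\hat\varphi(q_l)|=\frac2{\pi q_l}.$$
Hence $|\hat F_j(q_l)|\ge ch_l-Cq_{l+1}/q_j$. The bound on the variation of $F_i$ gives $|\hat F_i(q_l)|\le q_i/q_l$. The squares of both error terms have bounded sums over $l\in[i,j)$. Now apply Bessel's inequality.
\end{proof}

\subsection{The local time at an arbitrary moment}
For $q_k\le N\le q_{k+1}$, let $\Delta_-(N)$ and $\Delta_+(N)$ be the minimum and the maximum of $\Delta_k(x,u)$ over $0\le u\le N$.

\begin{lemma}\label{LemTop}
Let $V$ be uniform on $[\Delta_-(N)-1,\Delta_+(N)+1]$ and independent of $U$. If $\mu$ is the law of $F_k(U)-F_k(x)+V$, then $N^{-1}L_{N,(x,0)}\approx\mu$.
\end{lemma}

\begin{proof}
Cover $[0,N)$ by the blocks $[bq_k,(b+1)q_k)$ that fit in it, together with $[N-q_k,N)$. Each time is covered once or twice. On a block, $\Delta_k(x,\cdot)$ varies by at most $1$. By Lemmas \ref{LemMean}(iii) and \ref{LemCut}(i), if $n$ is uniform on a block starting at $n_0$, then $S_n(x)$ is $C$-close to $F_k(U)-F_k(x)+\Delta_k(x,n_0)$. So the claim holds with $V$ replaced by $\Delta_k(x,u)$, where $u$ is uniform on $[0,N]$.

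Since $N|\eta_k|\le1$, the function $\Delta_k(x,\cdot)$ has at most three linear pieces on $[0,N]$, and their slopes have the same absolute value. Thus either it vanishes, or its density is within a factor $3$ of the uniform density on its range. In both cases its law is related by $\approx$ to that of $V$.
\end{proof}

\section{Log-concavity via path switching}
\subsection{Proof of Theorem \ref{ThMC}}
Fix $y_1\le y\le y_2$. We may assume that $y_1<y<y_2-1$, since otherwise the inequality is trivial. Take an independent copy $X'$ of the chain, with sums $W'_l$, and set
$$Z_l=W_l+y-y_1,\qquad Z'_l=W'_l,\qquad I_1=[y,y+1],\qquad I_2=[y_2,y_2+1].$$
We have to bound the probability of the event $\mathcal E=\{Z_n\in I_1,\ Z'_n\in I_2\}$. Let
$$O_l=[Z_l-H_l,Z_l+H_l]\cap[Z'_l-H_l,Z'_l+H_l],$$
and let $\tau$ be the first $l$ for which both $Z_{l+1}$ and $Z'_{l+1}$ lie in $O_l^R$. On $\mathcal E$ we have $Z_0>Z_0'$ and $Z_n<Z_n'$. So for some $l<n$,
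$$Z_l>Z_l'\quad\text{and}\quad Z_l-H_l\le Z_{l+1}\le Z'_{l+1}\le Z'_l+H_l.$$
Hence $\tau<n$ on $\mathcal E$.

Let $\bbP_l$ be the conditional probability given both chains up to time $l$. We claim that for every interval $I$,
\begin{equation}\label{Switch}
\bbP_l(Z_{l+1}\in O_l^R,\ Z_n\in I)\le C_1\,\bbP_l(Z'_{l+1}\in O_l^R,\ Z'_n\in I^{3R+1}),
\end{equation}
where $C_1=2K^3(2R+1)$. By symmetry the same then holds with $Z$ and $Z'$ exchanged.

We may assume that $O_l\ne\emptyset$. Let $\{u_i\}$ be a maximal $1$-separated subset of $O_l$. The intervals $[u_i-R-1,u_i+R+1]$ cover $O_l^R$. The intervals $J_i=[u_i-R,u_i+R]$ lie in $O_l^R$, and no point belongs to more than $2R+1$ of them. Each $u_i$ is within $H_l$ of both $Z_l$ and $Z_l'$. So (A) gives
$$\bbP_l(|Z_{l+1}-u_i|\le R+1)\le\frac{2K}{H_l},\qquad\bbP_l(Z'_{l+1}\in J_i)\ge\frac1{KH_l}.$$
For the first bound we covered the possible values by two windows of radius $R$. Write $G=W_n-W_{l+1}$. By the Markov property and (B), the left side of \eqref{Switch} is at most
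\begin{align*}
&\sum_i\frac{2K}{H_l}\sup_x\bbP(u_i+G\in I^{R+1}\mid X_{l+1}=x)\\
&\qquad\le\sum_i\frac{2K^2}{H_l}\inf_{x'}\bbP(u_i+G\in I^{2R+1}\mid X_{l+1}=x')\\
&\qquad\le2K^3\sum_i\bbP_l(Z'_{l+1}\in J_i,\ Z'_n\in I^{3R+1}).
\end{align*}
This proves \eqref{Switch}.

The event $\{\tau\ge l\}$ is determined at time $l$, and the two chains are independent under $\bbP_l$. Apply \eqref{Switch} to $Z$ with $I=I_1$, apply its symmetric version to $Z'$ with $I=I_2$, and multiply. We obtain
$$\bbP(\tau=l,\ \mathcal E)\le C_1^2\,\bbP\big(\tau=l,\ Z'_n\in I_1^{3R+1},\ Z_n\in I_2^{3R+1}\big).$$
The events on the right are disjoint for different $l$. Summing over $l$ gives
$$\bbP(\mathcal E)\le C_1^2\,\bbP\big(W_n\in[y,y+1]^{3R+1}\big)\,\bbP\big(W_n\in[y',y'+1]^{3R+1}\big),$$
which proves the theorem.\qed

\subsection{The chain of a rotation and the proof of Theorem \ref{ThLC}}
In view of Lemma \ref{LemTop}, Theorem \ref{ThLC} follows from the next result.

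\begin{proposition}\label{PropLC}
For $i\le j$ the law of $F_{i,j}(U)$ is $\Gamma$-log-concave with an absolute $\Gamma$. So is the law of $F_{i,j}(U)+V$, if $V$ is independent of $U$ and uniform on an interval of length at least $2$.
\end{proposition}

\begin{proof}
Let $\cP_l$ be the partition of $\bbT$ into $2^m$ equal dyadic arcs, where $m$ is the largest integer with $2^m\le\max(1,q_l/4)$. The arcs have length between $\min(1,4/q_l)$ and $8/q_l$. The partitions are nested, so the arcs $X_l\in\cP_l$ containing $U$ form a Markov chain. For $i\le l\le j$, let $W_l$ be the value of $F_{i,l}$ at the left endpoint of $X_l$, and let $Y_l=W_{l+1}-W_l$. By Lemma \ref{LemMean}(i) and (iv), for an absolute $C_0\ge1$,
$$|W_l-F_{i,l}(U)|\le C_0,\qquad|Y_l-\Theta_l(U)|\le C_0.$$

Given $X_l$, the density of $q_lU$ modulo $1$ lies in $[\frac12,2]$. So the conditional law of $\Theta_l(U)$ is within a factor $2$ of the uniform law on $[-h_l/2,h_l/2]$. Thus (A) holds with $H_l=h_l/2+C_0$, any fixed $R\ge2C_0+1$, and $K$ depending only on $R$.

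Next, $W_j-W_l=F_{l,j}(U)+O(1)$. Let $A,A'\in\cP_l$. The gaps between the points $n\al$, $0\le n<q_l$, are at most $2/q_l$. So $A$ is covered by boundedly many translates $A'+n\al$ with $0\le n<q_l$. By Lemma \ref{LemMean}(ii), for every interval $I$,
$$\bbP(U\in A,\ F_{l,j}(U)\in I)\le C\,\bbP(U\in A',\ F_{l,j}(U)\in I^8).$$
Since $A$ and $A'$ have the same length, (B) follows. Now apply Theorem \ref{ThMC}.

For the second assertion, append $V-\bbE V$ as a last step. It satisfies (A), and adding an independent variable preserves (B).
\end{proof}

\section{Limits of occupation measures and the proof of Theorems \ref{ThRatio} and \ref{ThGen}}
\subsection{Invariance of the limits}
We use the notation of Theorem \ref{ThRatio}.

\begin{lemma}\label{LemInv}
If $\cO_r/c_r$ converges vaguely to a nonzero Radon measure $\nu$, then $\nu$ is a multiple of $\nu_t$ for some $t\in\bbR$.
\end{lemma}

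\begin{proof}
Let $\rho(\xi)=\nu(\bbT\times\{\xi\})=\lim L_r(\xi)/c_r$, and choose $\xi$ with $\rho(\xi)>0$. For large $r$ the orbit visits the height $\xi$ at some time $n<N_r$. For each $q_i\le N_r/2$, one of the times $n\pm q_i$ lies in $[0,N_r)$, and the height at that time is within $4$ of $\xi$. So the $\cO_r$-mass of $\bbT\times[\xi-4,\xi+4]$ tends to infinity. Hence $c_r\to\infty$.

Suppose that $\nu$ has an atom of mass $a>0$ at $(x_0,\xi)$. Take $m$ distinct denominators $q_i$, and an open arc $J\ni x_0$ so small that the arcs $J+q_i\al$ are disjoint. The sets $T^{q_i}(J\times\{\xi\})$ are disjoint subsets of $\bbT\times[\xi-4,\xi+4]$. Each has $\cO_r$-mass at least $\cO_r(J\times\{\xi\})-q_i$. Thus $\nu(\bbT\times[\xi-4,\xi+4])\ge ma$ for every $m$, which is impossible.

So $T$ is continuous $\nu$-almost everywhere. Since $|\cO_r(g\circ T)-\cO_r(g)|\le2\sup|g|$ and $c_r\to\infty$, the measure $\nu$ is invariant. Almost every ergodic component of $\nu$ gives finite mass to each set $\bbT\times\{\xi\}$. By Theorem \ref{ThANSS}, $\nu=\int\nu_s\,d\pi(s)$ for a finite measure $\pi$ on $\bbR$. In particular $\rho(\xi)=\int e^{s\xi}d\pi(s)$.

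By Theorem \ref{ThLC}, the sequence $\rho$ satisfies \eqref{LC}. Hence, for every integer $m\ge0$,
$$\iint e^{(s-s')m}\,d\pi(s)\,d\pi(s')=\rho(m)\rho(-m)\le\Gamma\bar\rho(0)^2.$$
The left side is unbounded in $m$ unless $\pi$ is a point mass.
\end{proof}

Define the probability distributions
$$p_{N,z,s}(\xi)=L_{N,z}(\xi)\,e^{-s\xi-\Phi_{N,z}(s)}.$$
Their mean is $-\Phi'_{N,z}(s)$ and their variance is $\Phi''_{N,z}(s)$. They satisfy \eqref{LC} uniformly for bounded $s$.

\begin{lemma}\label{LemSpread}
As $N\to\infty$, we have $\max_\xi p_{N,z,s}(\xi)\to0$ and $\Phi''_{N,z}(s)\to\infty$, uniformly in $z$ and in $s$ from a bounded set.
\end{lemma}

\begin{proof}
Take $N_r\to\infty$, $s_r\to s$ and any $z_r$, and write $p_r=p_{N_r,z_r,s_r}$. After a vertical translation of $z_r$, the maximum of $p_r$ is attained at $0$. Then $L_r(\xi)/L_r(0)\le e^{s_r\xi}$ for all $\xi$, so the measures $\cO_r/L_r(0)$ are vaguely precompact. By Lemma \ref{LemInv}, each limit point is some $\nu_t$. It satisfies $e^{t\xi}\le e^{s\xi}$ for $\xi=\pm1$, so $t=s$. Thus $p_r(\xi)/p_r(0)\to1$ for every $\xi$, which forces $p_r(0)\to0$. The claim about the variance follows from Chebyshev's inequality.
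\end{proof}

\subsection{Proof of Theorem \ref{ThRatio}}
(i) Let $p_r=p_{N_r,z_r,t_r}$, which has mean zero. Put $P_r=\max p_r$ and $c_r=P_re^{\Phi_r(t_r)}$. Then $L_r(\xi)/c_r\le e^{t_r\xi}$, so the measures $\cO_r/c_r$ are vaguely precompact. By Lemmas \ref{LemSpread} and \ref{LemSeq}(iii), $\bar p_r(0)\ge cP_r$ for large $r$, where $c$ depends only on $t$. So every limit point is nonzero. By Lemma \ref{LemInv} it equals $b\nu_{t'}$ for some $b>0$ and $t'$. We have $be^{t'\xi}\le e^{t\xi}$ for all $\xi$, whence $t'=t$ and $b\le1$. The lower bound on $\bar p_r(0)$ now shows that $b$ is bounded below in terms of $t$.

It follows that $\cO_r/L_r(0)\to\nu_t$, and that $L_r(0)$ is comparable to $c_r$ for large $r$. By Lemmas \ref{LemSeq}(ii) and \ref{LemSpread}, $P_r$ is comparable to $\Phi_r''(t_r)^{-1/2}$.

(ii) By Lemma \ref{LemInv}, $\nu$ is a multiple of some $\nu_t$. Fix $\ve>0$ and let
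$$p_r(\xi)=e^{-(t+\ve)\xi}L_r(\xi)/L_r(0).$$
These sequences satisfy \eqref{LC} uniformly in $r$, and $p_r(\xi)\to e^{-\ve\xi}$ for every $\xi$. So one fixed $R$ satisfies the hypothesis of Lemma \ref{LemSeq}(i) for all large $r$. Consequently $\sum_{\xi>0}\xi p_r(\xi)$ stays bounded. On the other hand, $\sum_{\xi<0}|\xi|p_r(\xi)\to\infty$ by Fatou's lemma. Hence $\Phi_r'(t+\ve)>0$ for large $r$, that is, $t_r<t+\ve$. By reflection, $t_r>t-\ve$ for large $r$.\qed

\subsection{Proof of Theorem \ref{ThGen}}
Theorem \ref{ThRatio} shows that (a) and (c) are equivalent and identifies the limit, so they imply (b). Under (b), the measures $\cO_{N,z}/L_{N,z}(0)$ are precompact. Each limit point is some $\nu_t$, and $e^t$ is the limit in (b) for $\xi=1$. So the limit point is unique, and (a) holds. Clearly (c) implies (d).

It remains to show that (d) implies (c). Fix $z=(x,\xi_0)$ and drop it from the notation. For $s<s'$ put $\Omega_N=\Phi_N(s')-\Phi_N(s)$. By Lemma \ref{LemSpread},
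\begin{equation}\label{Dich}
\begin{aligned}
&\Omega_N\to+\infty\quad\text{along the $N$ with }t_N\le s,\\
&\Omega_N\to-\infty\quad\text{along the $N$ with }t_N\ge s'.
\end{aligned}
\end{equation}
Suppose that $s$ and $s'$ are nonzero and have the same sign. In this proof the constants may depend on $s,s',\xi_0$. Let $q_k\le N\le q_{k+1}$, and let $V$ be as in Lemma \ref{LemTop}. That lemma gives
\begin{equation}\label{MGF}
\Phi_N(s)=\ln N+sF_k(x)+\ln\bbE e^{-sF_k(U)}+\ln\bbE e^{-sV}+O(1).
\end{equation}
A direct computation shows that
$$\ln\bbE e^{-sV}=-s\Delta_\mp(N)-\ln\big(\Delta_+(N)-\Delta_-(N)+2\big)+O(1),$$
where we take $\Delta_-$ if $s>0$ and $\Delta_+$ if $s<0$. Since $|\Delta_\pm(q_k)|\le1$, we get
$$\Omega_N=\Omega_{q_k}-(s'-s)\Delta_\mp(N)+O(1).$$
Both $\Delta_+(N)$ and $\Delta_-(N)$ are monotone in $N\in[q_k,q_{k+1}]$. So $\Omega_N$ lies between $\Omega_{q_k}$ and $\Omega_{q_{k+1}}$, up to $O(1)$.

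Now let $t_{q_k}\to t$, and choose such $s<s'$ in $(t,t+\ve)$. By \eqref{Dich}, $\Omega_{q_k}\to+\infty$. Hence $\Omega_N\to+\infty$, and so $t_N<s'$ for large $N$. Choosing $s<s'$ in $(t-\ve,t)$ gives $t_N>s$ in the same way.\qed

\section{Equidistribution: proof of Theorems \ref{ThCrit} and \ref{ThTyp}}
\subsection{Comparison with independent summands}
For $s>0$ and a bounded random variable $X$, let
$$\delta_s(X)=\frac1s\big(\ln\bbE e^{2sX}-\ln\bbE e^{sX}\big).$$
This quantity is additive over independent summands. It changes by at most $3E$ if $X$ is replaced by an $E$-close variable. For a uniform variable on $[-h_l/2,h_l/2]$ it equals
$$G_l(s)=s^{-1}\ln\cosh(sh_l/2),$$
which is nondecreasing in $s$. Let $\Psi_k=\sum_{l<k}G_l$. The right side of \eqref{Crit} is $\Psi_k(4\ve)$, and the left side is $|F_k(x)|$.

\begin{proposition}\label{PropComp}
There are absolute constants $A,s_0>0$ such that for $0<s\le s_0$ and all $k$,
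$$\Psi_k(s/A)-C\le\delta_s(F_k(U))\le\Psi_k(As)+C.$$
\end{proposition}

\begin{proof}
Let $\kappa\le1/2$ be a small constant, to be chosen below. Put $A=1/\kappa$ and assume that $s\le\kappa$. We partition $[0,k)$ into blocks. Each $l$ with $h_l>\kappa/s$ forms a \emph{large} block by itself. In each remaining stretch of indices we move from left to right, closing a block $[i,j)$ as soon as $\sig_{i,j}\ge\kappa/s$. We call such blocks \emph{complete}. Each stretch leaves at most one incomplete block. Let $M$ be the number of large or complete blocks. Then there are at most $2M+1$ blocks in all, and Lemma \ref{LemCut}(ii) gives
\begin{equation}\label{Blocks}
\delta_s(F_k(U))=\sum_{[i,j)}\delta_s(F_{i,j}(U))+O(M+1).
\end{equation}

For a large block $\{l\}$, Lemma \ref{LemCut}(iii) gives $\delta_s(F_{l,l+1}(U))=G_l(s)+O(1)$. Using $\ln\cosh2y-2\ln\cosh y=\ln(1+\tanh^2y)$ and $A\ge2$, we get, with $c_\kappa>0$,
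\begin{equation}\label{Large}
G_l(s/A)+\frac{c_\kappa}s\le G_l(s)\le G_l(As)-\frac{c_\kappa}s.
\end{equation}

For any other block $[i,j)$, write $X=F_{i,j}(U)$ and $\sig=\sig_{i,j}$, so that $\sig\le\sqrt2\kappa/s$. Apply Lemma \ref{LemSeq}(ii) to $\lfloor X\rfloor$, using Proposition \ref{PropLC} and Lemma \ref{LemVar}. This gives $\bbE e^{c|X|/(1+\sig)}\le C$. Since $\bbE X=0$, the function $\Lambda(u)=\ln\bbE e^{uX}$ satisfies $|\Lambda'''(u)|\le C(1+\sig)^3$ for $|u|(1+\sig)\le c/2$. For $|u|\le2s$ we have $|u|(1+\sig)\le5\kappa$. So, if $\kappa$ is small, $|\Lambda''(u)-\Var X|\le C\kappa(1+\sig)^2$ for these $u$. As $\Lambda'(0)=0$, Lemma \ref{LemVar} yields
$$c_1s\sig^2-C\le\delta_s(X)\le C_1s\sig^2+C,$$
where $c_1$, $C_1$ and $C$ do not depend on $\kappa$. In this block $Ash_l\le1$. Hence $\sum G_l(As)\ge As\sig^2/12$ and $\sum G_l(s/A)\le s\sig^2/(8A)$, where the sums are over the block. We now fix $\kappa$ so small that
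\begin{equation}\label{Small}
\sum G_l(s/A)+\frac{c_1}2s\sig^2-C\le\delta_s(X)\le\sum G_l(As)-s\sig^2+C.
\end{equation}
For a complete block, $s\sig^2\ge\kappa^2/s$.

Insert \eqref{Large} and \eqref{Small} into \eqref{Blocks}. In both directions we gain at least $cM/s$ and lose at most $C(M+1)$. For $s\le s_0$ the gain exceeds $CM$.
\end{proof}

\subsection{Proof of Theorem \ref{ThCrit}}
Let $z=(x,0)$. Since $\varphi(y+\frac12)=-\varphi(y)$, the law of $F_k(U)$ is symmetric. By \eqref{MGF} with $N=q_k$, for each fixed $s>0$,
$$\Phi_{q_k}(\pm2s)-\Phi_{q_k}(\pm s)=s\big(\delta_s(F_k(U))\pm F_k(x)\big)+O(1),$$
with an error bounded in $k$.

If $z$ is generic for $\nu_0$, then $t_{q_k}\to0$. By \eqref{Dich}, $\delta_s(F_k(U))-|F_k(x)|\to+\infty$ for every $s>0$. Proposition \ref{PropComp} then gives $|F_k(x)|\le\Psi_k(As)$ for every $s\le s_0$ and all large $k$. Since $\Psi_k$ is nondecreasing, \eqref{Crit} follows for every $\ve$.

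Conversely, assume \eqref{Crit} for every $\ve$, and fix $s\le s_0$. By Proposition \ref{PropComp}, the difference $\delta_s(F_k(U))-|F_k(x)|$ is bounded below. By \eqref{Dich}, $|t_{q_k}|<2s$ for large $k$. Hence $t_{q_k}\to0$, and $z$ is generic for $\nu_0$ by Theorem \ref{ThGen}.\qed

\subsection{Proof of Theorem \ref{ThTyp}}
Let $E_k=\frac12\sum_{l<k}h_l$. For $y\ge0$, the quantity $\frac y2-\ln\cosh\frac y2=\ln\frac2{1+e^{-y}}$ lies between $c\min(y,1)$ and $1$. Therefore
\begin{equation}\label{Gap}
c\sum_{l<k}\min(h_l,1/s)\le E_k-\Psi_k(s)\le k/s.
\end{equation}
By Theorem \ref{ThCrit}, the condition
\begin{equation}\label{Deep}
\frac{E_k-|F_k(x)|}k\to\infty
\end{equation}
is thus sufficient for $(x,0)$ to be generic for $\nu_0$, whatever $\al$ is.

(i) By Lemma \ref{LemMean}(iv), $F_k(0)=-\frac12\sum_{l<k}(-1)^lh_l+O(k)$. So $E_k-|F_k(0)|$ equals, up to $O(k)$, the smaller of the two sums in \eqref{Both}. Hence \eqref{Both} implies \eqref{Deep} at $x=0$.

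For $\al=e-2=[0;1,2,1,1,4,1,1,6,\dots]$, the recursion for $q_l$ modulo $2$ shows that all $q_{3i+1}$ are odd. So $h_{3i+1}=i+1$, and both sums in \eqref{Both} have order $k^2$.

Now let $\al$ be uniform on $(0,1)$, and let $\cF_l$ be generated by $a_1,\dots,a_l$. Recall that $\bbP(a_l=n\mid\cF_{l-1})\ge c/n^2$ \cite{Kh}. At least one of the choices $a_l=1$, $a_l=2$ makes $q_l$ odd. Hence
$$\bbE\big(\min(h_l,M)\mid\cF_{l-1}\big)\ge c\ln M\qquad(l\ge1,\ M\ge2).$$
The variable $h_l$ is $\cF_{l+1}$-measurable. Apply the strong law for bounded martingale differences along the even $l$, and separately along the odd $l$. Almost surely, for each parity and each integer $M\ge2$,
\begin{equation}\label{SLLN}
\liminf_{k\to\infty}\frac1k\sum_{l<k,\ l\text{ of that parity}}\min(h_l,M)\ge c\ln M.
\end{equation}
This proves \eqref{Both}.

(ii) Suppose that $\al$ satisfies \eqref{SLLN}, and that $k^{-1}\ln q_k$ has a finite positive limit. The latter holds almost surely by L\'evy's theorem \cite{Kh}. If $(x,0)$ is generic for $\nu_0$, then Theorem \ref{ThCrit}, \eqref{Gap} and \eqref{SLLN} give \eqref{Deep}. So for such $\al$, condition \eqref{Deep} is necessary and sufficient.

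By Lemma \ref{LemCut}(ii) and (iii), $F_k(U)$ is $Ck$-close to a sum of independent uniform variables on the intervals $[-h_l/2,h_l/2]$, $l<k$. Together with \eqref{Exact} and Lemma \ref{LemCut}(i), this gives
$$\max_{n<q_k}S_n(x)=E_k-F_k(x)+O(k),\qquad\min_{n<q_k}S_n(x)=-E_k-F_k(x)+O(k).$$
Thus \eqref{Deep} is the stated condition along $N=q_k$. The maximum and the minimum are monotone in $N$, and $\ln q_{k+1}\sim\ln q_k$. So it is equivalent to the stated condition along all $N$.\qed

\begin{thebibliography}{99}
\bibitem{ABN} J. Aaronson, M. Bromberg, H. Nakada, \emph{Discrepancy skew products and affine random walks}, arXiv:1603.07233.
\bibitem{AK} J. Aaronson, M. Keane, \emph{The visits to zero of some deterministic random walks}, Proc. London Math. Soc. 44 (1982), 535--553.
\bibitem{ANSS} J. Aaronson, H. Nakada, O. Sarig, R. Solomyak, \emph{Invariant measures and asymptotics for some skew products}, Israel J. Math. 128 (2002), 93--134.
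\bibitem{ACRT} M. Artigiani, R. Castorrini, D. Ravotti, Y. Tumarkin, \emph{Maharam--Pollicott--Ruelle resonances and self-similar translation flows on abelian covers}, arXiv:2607.11482.
\bibitem{ADDS} A. Avila, D. Dolgopyat, E. Duryev, O. Sarig, \emph{The visits to zero of a random walk driven by an irrational rotation}, Israel J. Math. 207 (2015), 653--717.
\bibitem{Ban} I. Banfield, \emph{Christoffel words and the strong Fox conjecture for two-bridge knots}, preprint, 2022.
\bibitem{Beck} J. Beck, \emph{Probabilistic Diophantine approximation}, Springer, 2014.
\bibitem{Ben} E. A. Bender, \emph{Central and local limit theorems applied to asymptotic enumeration}, J. Combin. Theory Ser. A 15 (1973), 91--111.
\bibitem{BU} M. Bromberg, C. Ulcigrai, \emph{A temporal central limit theorem for real-valued cocycles over rotations}, arXiv:1705.06484.
\bibitem{BFRT} H. Bruin, C. Fougeron, D. Ravotti, D. Terhesiu, \emph{On asymptotic expansions of ergodic integrals for $\bbZ^d$-extensions of translation flows}, arXiv:2402.02266.
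\bibitem{CK} J.-P. Conze, M. Keane, \emph{Ergodicit\'e d'un flot cylindrique}, S\'eminaire de Probabilit\'es I, Univ. Rennes, 1976.
\bibitem{DH} D. Dolgopyat, Y. Hafouta, \emph{Generalized Edgeworth expansions for integer-valued additive functionals of uniformly elliptic Markov chains}, arXiv preprint, 2022.
\bibitem{DS1} D. Dolgopyat, O. Sarig, \emph{Local limit theorems for inhomogeneous Markov chains}, Lecture Notes in Math. 2331, Springer, 2023.
\bibitem{DS2} D. Dolgopyat, O. Sarig, \emph{Generic points on the staircase and irregularities in uniform distribution}, arXiv:2609.33590.
\bibitem{Har} R. I. Hartley, \emph{On two-bridged knot polynomials}, J. Austral. Math. Soc. Ser. A 28 (1979), 241--249.
\bibitem{Her} M. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES 49 (1979), 5--233.
\bibitem{HHW} W. P. Hooper, P. Hubert, B. Weiss, \emph{Dynamics on the infinite staircase}, Discrete Contin. Dyn. Syst. 33 (2013), 4341--4347.
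\bibitem{KM} S. Karlin, J. McGregor, \emph{Coincidence probabilities}, Pacific J. Math. 9 (1959), 1141--1164.
\bibitem{Kh} A. Ya. Khinchin, \emph{Continued fractions}, University of Chicago Press, 1964.
\bibitem{Nak} H. Nakada, \emph{Piecewise linear homeomorphisms of type III and the ergodicity of cylinder flows}, Keio Math. Sem. Rep. 7 (1982), 29--40.
\bibitem{SS} O. Sarig, B. Schapira, \emph{The generic points for the horocycle flow on a class of hyperbolic surfaces with infinite genus}, Int. Math. Res. Not. (2008).
\end{thebibliography}

\end{document}
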